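\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Wulff Shapes for Spatially Discrete Reaction-Diffusion Systems\\ without a Comparison Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

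\begin{document}
\maketitle

\begin{abstract}
We study systems on the square lattice that support a spectrally stable planar front or pulse in every direction. We prove that a large convex droplet expands for all time, remains bounded by a single closed interface and converges, after rescaling, to the Wulff shape of the planar wave speeds. This shape may have corners, provided that they are shallow. No comparison principle is assumed and the group velocities are arbitrary. As an application, we show that the FitzHugh--Nagumo system with slow recovery on a fine lattice has an open set of solutions that form ever-expanding rings.

The main difficulty is to keep the microscopic slope of the interface small for infinite time. We use an exponential energy estimate to compare the interface with planar waves up to logarithmic errors. This implies that convexity is almost preserved, which in turn allows the slope bound to be recovered at every scale.
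\end{abstract}

\section{Introduction}

In this paper we determine the long-time shape of expanding solutions to planar lattice differential equations (LDEs). Our guiding examples are the Nagumo equation
\begin{equation}\label{eq:nag}
\dot u_x=h^{-2}[\Delta u]_x+u_x(1-u_x)(u_x-\rho),\qquad x\in\Z^2,
\end{equation}
in which $\Delta$ is the five-point Laplacian and $0<\rho<\frac12$, and the FitzHugh--Nagumo system
\begin{equation}\label{eq:fhn}
\dot u_x=h^{-2}[\Delta u]_x+u_x(1-u_x)(u_x-\rho)-w_x,\qquad \dot w_x=\delta(u_x-\beta w_x).
\end{equation}
The speed $c_n$ of a planar wave for such equations depends on its unit normal $n$. If a curved interface simply moved with normal velocity $c_n$, then an expanding droplet would approach $t\cW$, where
\begin{equation}\label{eq:wulff}
\cW=\{x\in\R^2:\ x\cdot n\le c_n\ \hbox{ for all } n\in S^1\}
\end{equation}
is the Wulff shape \cite{OM}. The question is whether solutions to the LDE do the same.

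\paragraph{Spreading for scalar equations}
For scalar PDEs this question has a long history. The isotropic case goes back to Aronson and Weinberger \cite{AW}, with refinements in \cite{Uch,Rou}. Wulff shapes were obtained for anisotropic equations in \cite{MMN} and for periodic media in \cite{Rossi}; see \cite{GHR1,GHR2} for recent results on profiles and on general initial supports. For \eqref{eq:nag}, Hoffman, Hupkes and Van Vleck \cite{HHV2} bounded the expansion in terms of the smallest and largest planar speeds, while Juki\'c and Hupkes \cite{JH} described the motion of bounded deformations of planar fronts. All these results depend on the comparison principle, which is not available for \eqref{eq:fhn} or for most other systems.

\paragraph{Systems}
When only spectral information is available, the existing theory stays close to one planar wave. Localized perturbations were treated by Kapitula \cite{Kap} for PDEs, and in \cite{HHV1} for lattice waves in rational directions. Recently, de Rijk and van Winden \cite{RW} handled small non-localized perturbations of planar fronts in PDE systems and showed that the phase is governed by a viscous Hamilton--Jacobi equation. Inviscid modulation equations have been justified for wave trains on finite macroscopic time intervals, before singularities form \cite{DSSS}.

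Steadily travelling corners with a small angle were constructed by Haragus and Scheel \cite{HS} for PDEs. Hupkes and Morelli \cite{HM} obtained them for LDEs, in rational directions where the group velocity vanishes. They proposed these corners as a first step towards the expansion problem, for which simulations suggest the limit \eqref{eq:wulff}. We are not aware of an earlier result that derives the indefinite expansion of a closed interface from spectral assumptions alone, even when $\cW$ is a disc.

\paragraph{Wulff shapes for systems}
Our main result, Theorem \ref{thm:main}, assumes that the planar waves are spectrally stable and that the corners of $\cW$, if any, are shallow. It states that every solution that starts near a large convex droplet keeps a single closed interface for all time. This interface lies within $O(t^{3/4})$ of $t\partial\cW$. At each smooth point of $\partial\cW$, the profile of the solution converges to the corresponding planar wave.

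A closed interface passes through all directions, so we must deal with irrational directions and non-zero group velocities. A more serious problem is that the description in terms of a slowly varying phase is only valid while the interface is almost straight on the scale of the lattice. The errors in this description act for an infinite time, and there is no maximum principle to prevent them from accumulating into a steep fold. The curvature does not provide a decaying small parameter, because corners can form.

\paragraph{An approximate maximum principle}
An almost straight interface $x\cdot n=\gamma(y,t)$ satisfies a non-local equation of the form $\gamma_t=c_n+\Lambda\gamma+O(\gamma_y^2)$. The operator $\Lambda$ is dissipative in $L^2$, but need not preserve positivity. We test this equation with $e^{A\gamma}$, where $A$ is a small multiple of the inverse slope. This is large enough for the dissipation to dominate the nonlinear terms, but small enough for the weight to almost commute with $\Lambda$. Exponential test functions are classical for local equations with quadratic gradient terms \cite{LSU}. Here they show that the interface can be compared with every nearby planar wave, with an error that is logarithmic in time.

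We combine this with the planar topology that underlies lap number arguments \cite{Mat}, which has two consequences. First, a convex interface stays convex up to a logarithmic error. Second, an interface that has a small slope on a coarse scale acquires a comparable slope on the lattice scale after a polynomial time. Almost-convexity supplies exactly such a coarse slope bound. The microscopic bound can therefore be renewed each time the droplet has grown by a fixed factor.

\paragraph{Limitations}
We do not treat Wulff shapes with sharp corners. A sharp corner is far from every planar wave, so we do not expect its stability to follow from our hypotheses. We also require the initial droplet to be convex and all directions to be unpinned. The exponent $3/4$ is not optimal.

\paragraph{Organization}
Section \ref{sec:mr} contains the main theorem and its applications. In \S\ref{sec:setup} we formulate a result for almost straight interfaces and use it to prove the theorem. The linearization around a planar wave is analyzed in \S\ref{sec:prlm} and the phase equation is derived in \S\ref{sec:phase}. We establish the approximate maximum principle in \S\ref{sec:mp} and complete the analysis of almost straight interfaces in \S\ref{sec:flat}.

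\section{Main Results}\label{sec:mr}

We fix a finite stencil $\mathcal S\subset\Z^2$ and study the LDE
\begin{equation}\label{eq:lde}
\dot u_x(t)=f\big((u_{x+r}(t))_{r\in\mathcal S}\big),\qquad x\in\Z^2,\quad u_x\in\R^d .
\end{equation}
For a unit vector $n$ we write $n^\perp$ for its rotation over $\pi/2$.
\begin{itemize}
\item[(Hf)] The function $f$ is $C^2$-smooth and \eqref{eq:lde} has constant equilibria $u_-$ and $u_+$, which may coincide.
\item[(H$\Phi$)] For every $n\in S^1$ there are a speed $c_n>0$ and a non-constant profile $\Phi_n$ with $\Phi_n(\pm\infty)=u_\pm$ so that $u_x(t)=\Phi_n(x\cdot n-c_nt)$ solves \eqref{eq:lde}. The map $n\mapsto(c_n,\Phi_n)\in\R\times L^\infty$ is $C^1$-smooth.
\end{itemize}
Our solutions stay close to the range of these profiles, so we may assume that $f$, $Df$ and $D^2f$ are bounded. We drop the index $n$ when the direction is fixed.

Write $A_r(\xi)$ for the derivative of $f$ with respect to its $r$-th argument, evaluated at $(\Phi(\xi+r'\cdot n))_{r'\in\mathcal S}$. The function $e^{\lambda t+zx\cdot n^\perp}p(x\cdot n-ct)$ solves the linearized LDE precisely when $\cL_zp=\lambda p$, where $\cL_z:H^1\to L^2$ is given by
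\begin{equation}
[\cL_zp](\xi)=cp'(\xi)+\sum_{r\in\mathcal S}e^{zr\cdot n^\perp}A_r(\xi)\,p(\xi+r\cdot n).
\end{equation}
For $m\in2\pi\Z^2$ we have $e^{im\cdot r}=1$, which leads to the symmetry
\begin{equation}\label{eq:sym}
e^{-i(m\cdot n)\xi}\,\cL_{i\omega+im\cdot n^\perp}\,e^{i(m\cdot n)\xi}=\cL_{i\omega}+ic\,m\cdot n .
\end{equation}
Our spectral conditions state that the translational eigenvalue and its copies under \eqref{eq:sym} are the only spectrum in the closed right half-plane. They are imposed for every $n\in S^1$.
\begin{itemize}
\item[(HS1)] For all $\kappa\in\R^2$, the eigenvalues of $\sum_re^{i\kappa\cdot r}A_r(\pm\infty)$ have negative real part.
\item[(HS2)] For $\omega\in\R$ and $\re\lambda\ge0$ the operator $\cL_{i\omega}-\lambda$ is invertible, unless $(\omega,\lambda)=(m\cdot n^\perp,ic\,m\cdot n)$ for some $m\in2\pi\Z^2$.
\item[(HS3)] The kernel of $\cL_0$ is spanned by $\Phi'$, which does not lie in the range of $\cL_0$.
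\end{itemize}
We use the bilinear pairing $\jb{\psi,p}=\int\psi\cdot p\,d\xi$ and write $\cL_z^T$ for the corresponding transpose.

\begin{lem}[see \S\ref{sec:prlm}]\label{lem:branch}
Assume (Hf), (H$\Phi$) and (HS1)--(HS3). For small $|z|$ there are $\lambda_z$, $\phi_z$ and $\psi_z$, analytic in $z$ and real for real $z$, that satisfy
\[
\cL_z\phi_z=\lambda_z\phi_z,\qquad \cL_z^T\psi_z=\lambda_z\psi_z,\qquad\jb{\psi_z,\phi_z}=1,\qquad(\lambda_0,\phi_0)=(0,\Phi').
\]
The eigenvalue $\lambda_z$ is simple and is the only spectrum of $\cL_z$ near zero. The functions $\phi_z$, $\psi_z$ and their first two $\xi$-derivatives are bounded by $Ce^{-\mu|\xi|}$ for some $\mu>0$. All these statements are uniform in $n$.
\end{lem}

Our last condition asks long transverse perturbations to diffuse. In contrast to \cite{HM}, we do not restrict the coefficient $b$, which represents the group velocity.
\begin{itemize}
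\item[(HM)] For every $n\in S^1$ we have $\lambda_z=bz+az^2+O(z^3)$ with $a>0$.
\end{itemize}
We refer to these six conditions together as (H).

For $z\in\partial\cW$, let $\alpha(z)$ be the length of the arc of outer unit normals at $z$. This exterior angle is zero unless $z$ is a corner. We write $\alpha_\cW=\max_z\alpha(z)$. To a $C^1$ Jordan curve $\Gamma$ we associate the lattice state
\begin{equation}
U[\Gamma]_x=\Phi_{\nu(x)}\big(d(x)\big),
\end{equation}
in which $d$ is the signed distance to $\Gamma$, positive outside, and $\nu(x)$ is the outer normal at a point of $\Gamma$ nearest to $x$.

\begin{thm}[see \S\ref{sec:setup}]\label{thm:main}
Assume (H). There exist $\eps_*>0$ and $K>0$ so that the following holds whenever $\alpha_\cW<\eps\le\eps_*$. Let $\Omega$ be a compact, strictly convex neighbourhood of the origin with $C^1$ boundary, and let $R$ be sufficiently large. Then every solution to \eqref{eq:lde} with
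\[
\norm{u(0)-U[R\,\partial\Omega]}_{\ell^\infty}\le\eps
\]
exists for all $t\ge0$ and has the following properties.
\begin{itemize}
\item[(i)] There are $C^1$ Jordan curves $\Gamma_t$ with $\norm{u(t)-U[\Gamma_t]}_{\ell^\infty}\le K\eps$ for all $t\ge0$. The Hausdorff distance between $\Gamma_t$ and $t\,\partial\cW$ is $O(t^{3/4})$ as $t\to\infty$.
\item[(ii)] As $t\to\infty$, we have $u_x(t)\to u_-$ uniformly for $x\in(t-Kt^{3/4})\cW$, and $u_x(t)\to u_+$ uniformly for $x\notin(t+Kt^{3/4})\cW$.
\item[(iii)] Let $n$ be an outer normal at $z\in\partial\cW$. There are points $x_t=tz+O(t^{3/4})$ so that, for every $M>0$,
\[
\limsup_{t\to\infty}\ \max_{|x-x_t|\le M}\big|u_x(t)-\Phi_n\big((x-x_t)\cdot n\big)\big|\le K\alpha(z).
\]
\end{itemize}
\end{thm}

The condition on $\alpha_\cW$ is automatic when $\cW$ has no corners. Writing $n=(\cos\zeta,\sin\zeta)$, this is the case if $c+\partial_\zeta^2c>0$.

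The constants $\eps_*$ and $K$ are also uniform in compact families of systems that satisfy (H). It suffices that $f$ varies continuously in $C^1$ and is bounded in $C^2$, and that the waves vary continuously and have bounded $n$-derivatives. Indeed, $D^2f$ only enters the proofs through its supremum, and the parameter can be treated together with $n$ in each compactness argument.

\subsection{Fine lattices}\label{sec:fine}

Consider the system
\begin{equation}\label{eq:fine}
\dot u_x=h^{-2}D[\Delta u]_x+g(u_x),
\end{equation}
with smooth $g$ and a diagonal matrix $D\ge0$. If $D$ has zero diagonal entries, we require the corresponding diagonal block of $g'$ to be a constant matrix whose eigenvalues have negative real part. Suppose that the limiting PDE has a wave $(c_0,\Phi_0)$ from $u_-$ to $u_+$ with $c_0>0$, and write
\[
\cL_z^0=D(\partial_\xi^2+z^2)+c_0\partial_\xi+g'(\Phi_0).
\]
We call this wave stable if the following conditions hold.
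\begin{itemize}
\item[(a)] For all $s\ge0$, the eigenvalues of $g'(u_\pm)-sD$ have negative real part.
\item[(b)] The operator $\cL^0_{i\omega}-\lambda$ is invertible for $\omega\in\R$ and $\re\lambda\ge0$, unless $(\omega,\lambda)=(0,0)$.
\item[(c)] Zero is an algebraically simple eigenvalue of $\cL_0^0$, and its continuation in $z$ has a positive second derivative at $z=0$.
\end{itemize}
Such waves persist on fine lattices; see \cite{BCC} for the original one-dimensional result.

\begin{prop}\label{prp:fine}
If the PDE wave is stable and $h>0$ is small, then \eqref{eq:fine} satisfies (H) and $c+\partial_\zeta^2c>0$.
\end{prop}
\begin{proof}
We rescale space so that the lattice spacing is $h$. Write $\sigma_h(\kappa)=h^{-2}(4-2\cos h\kappa_1-2\cos h\kappa_2)$ and $\sigma_0(\kappa)=\kappa_1^2+\kappa_2^2$. Let $\cM_h$ be the Fourier multiplier in $\xi$ with symbol
\[
\big(1+\lambda-ick+D\sigma_h(kn+\omega n^\perp)\big)^{-1}.
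\]
For real $\kappa$ and small real $\kappa'$ we have
\[
\re\sigma_h(\kappa+i\kappa')\ge\sigma_h(\kappa)-C|\kappa'|^2,\qquad|\im\sigma_h(\kappa+i\kappa')|\le C|\kappa'|\sigma_h(\kappa)^{1/2}.
\]
The symbol is hence $O(1/(1+|k|))$, uniformly for $c$ near $c_0$ and bounded $(\omega,\lambda)$ with $\re\lambda\ge-\frac12$ and small $|\im\omega|$. It converges locally uniformly as $h\to0$. Therefore $\cM_h\to\cM_0$ in operator norm on each $H^j$, uniformly in $n$, and the same holds for $\partial_c\cM_h$.

Let $\Delta_{h,\zeta}$ have the symbol $-\sigma_h(kn)$. For $\Phi=\Phi_0+p$, the travelling wave equation reads
\[
p=\cM_h\big[p+g(\Phi_0+p)+c\Phi_0'+D\Delta_{h,\zeta}\Phi_0\big],
\]
with $\omega=\lambda=0$. We add the condition $\jb{\Phi_0',p}=0$. By (a) and (c), the implicit function theorem gives solutions $(c,p)\to(c_0,0)$ in $\R\times H^{10}$, with linearizations that are uniformly invertible in $H^j$ for $j\le10$. For fixed $h$, a bootstrap shows that the profiles are smooth in $(\xi,\zeta)$. We have $|\partial_\zeta^j\sigma_h(kn)|\le Ch^2k^4$ for $j=1,2$. Differentiating $c\Phi'+D\Delta_{h,\zeta}\Phi+g(\Phi)=0$ therefore gives $\partial_\zeta(c,p)=O(h^2)$ in $\R\times H^6$, and then $\partial_\zeta^2(c,p)=O(h^2)$ in $\R\times H^2$. This yields (H$\Phi$) and $c+\partial_\zeta^2c>0$.

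Condition (HS1) follows from (a). For (HS2), the symmetry \eqref{eq:sym} allows us to assume that $\kappa_*=c^{-1}(\im\lambda)n+\omega n^\perp$ lies in $[-\pi/h,\pi/h]^2$. For each $k$, either $|ck-\im\lambda|\ge c|\kappa_*|/2$, or $kn+\omega n^\perp$ has distance at least $|\kappa_*|/2$ to $2\pi h^{-1}\Z^2$. In the latter case $\sigma_h(kn+\omega n^\perp)\ge|\kappa_*|^2/\pi^2$. If $|\kappa_*|+\re\lambda$ is large, the diffusive block of $\cL_{i\omega}-\lambda$ hence has a small inverse. The remaining diagonal block has a bounded inverse, so $\cL_{i\omega}-\lambda$ is invertible.

This leaves a bounded set of $(\omega,\lambda)$. The identity $\lambda-\cL_{i\omega}=\cM_h^{-1}\big[I-\cM_h(1+g'(\Phi))\big]$ shows that the resolvents converge in norm on compact subsets of the limiting resolvent set. Conditions (HS2), (HS3) and (HM) now follow from (b) and (c), using Cauchy's formula in $z$ for the convergence of the derivatives of $\lambda_z$.
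\end{proof}

\subsection{The FitzHugh--Nagumo LDE}

Proposition \ref{prp:fine} applies directly to \eqref{eq:nag}, since then $\cL_z^0=\cL_0^0+z^2$. Turning to \eqref{eq:fhn}, we fix $0<\rho<\frac12$ and $0<\beta<4$. We use the following known properties of the fast pulse of the one-dimensional PDE for small $\delta>0$; see \cite{CRS}, which builds on \cite{Jones,Yan}.
\begin{itemize}
\item As $\delta\to0$, the speed tends to a positive limit. The first component $U$ of the pulse converges locally to two Nagumo fronts, whose distance tends to infinity. Elsewhere it follows compact parts of the decreasing branches of the cubic.
\item Zero is a simple eigenvalue of $\cL_0^0$ and the rest of the spectrum satisfies $\re\lambda\le-b_0\delta$, with $b_0>0$ independent of $\delta$.
\end{itemize}
Transverse perturbations of this pulse were studied in \cite{TNMKI}. We give a short derivation of the statement that we need.

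\begin{cor}\label{cor:fhn}
For every small $\delta>0$ there is $h_0>0$ so that \eqref{eq:fhn} satisfies (H) with $\alpha_\cW=0$ for $0<h<h_0$. In particular, Theorem \ref{thm:main} provides an open set of solutions that form expanding rings.
\end{cor}
\begin{proof}
Condition (a) is immediate. We work in $X=L^2(e^{2\eta\xi}d\xi)$ with a small fixed $\eta>0$. For $-\eta\le\re s\le0$, the matrix
\[
\begin{pmatrix}s^2+cs-\rho-\omega^2&-1\\ \delta&cs-\delta\beta\end{pmatrix}
\]
has numerical range in $\{\re\lambda\le-\delta\beta\}$ with respect to the norm $\delta|u|^2+|w|^2$. For $\re\lambda>-\delta\beta$, the operator $\cL^0_{i\omega}-\lambda$ is hence Fredholm of index zero on both $X$ and $L^2$, with the same generalized kernel.

Write $L=\partial_\xi^2+c\partial_\xi+V$, where $V$ is the derivative of the cubic at $U$. Fix $\nu_0>0$ so that $v=(V+\nu_0)_+^{1/2}$ is supported in two intervals of fixed length around the two fronts. For $\re\mu\ge-\nu_0/2$, the operator $G=(L-v^2-\mu)^{-1}$ has norm $O(1/(1+|\mu|))$ on $X$ and its kernel decays exponentially, uniformly in $\delta$. We have
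\[
(L-\mu)^{-1}=G-Gv(I+vGv)^{-1}vG .
\]
As $\delta\to0$, the operator $vGv$ converges in norm to the direct sum of its counterparts for the two Nagumo fronts. Each of these fronts has a simple zero eigenvalue and a spectral gap. There is hence $0<\nu<c\eta/2$ so that, for every small $r>0$ and all sufficiently small $\delta$,
\[
\norm{(L-\mu)^{-1}}\le C/|\mu|\qquad\hbox{for }\re\mu\ge-\nu,\ |\mu|\ge r,
\]
while $L$ has two eigenvalues in $|\mu|<r$, counted with multiplicity. Here $C$ does not depend on $r$.

The operator $B(\lambda)=(\lambda+\delta\beta-c\partial_\xi)^{-1}$ is uniformly bounded on $X$ for $\re\lambda\ge-\nu$, and $\cL_0^0$ is triangular up to $O(\delta)$. The spectral projection of $\cL_0^0$ for the disc $|\mu|<r$ hence has rank two and is uniformly bounded. On its kernel, the resolvent is uniformly bounded for $|\mu|\le\nu$. The restriction $N$ of $\cL_0^0$ to its range has $\norm N\le Cr$ and eigenvalues $0$ and $\lambda_1$, with $\re\lambda_1\le-\min\{b_0,\beta\}\delta$. In particular,
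\[
(N-\mu)^{-1}=\frac{\lambda_1-\mu-N}{\mu(\mu-\lambda_1)}.
\]
Put $T(\mu,\lambda)=L-\mu-\delta B(\lambda)$. Since $T(\mu,\mu)^{-1}$ is the upper left entry of $(\cL_0^0-\mu)^{-1}$, we conclude that
\[
\norm{T(\mu,\mu)^{-1}}\le C(1+r/\delta)/|\mu|\qquad\hbox{for }\re\mu\ge0,\ \mu\ne0.
\]

Now take $\omega\ne0$ and $\re\lambda\ge-\min\{\nu,\omega^2/2\}$, and set $\mu=\lambda+\omega^2$. The operator $\cL^0_{i\omega}-\lambda$ is invertible on $X$ if $T(\mu,\lambda)$ is. The difference $T(\mu,\lambda)-T(\mu,\mu)=-\delta\omega^2B(\lambda)B(\mu)$ has norm at most $C\delta|\mu|$. A Neumann series therefore converges once $r$ and $\delta$ are small. This proves (b). It also shows that the critical eigenvalue has real part below $-\omega^2/2$ for small $\omega\neq0$, which gives (c).
\end{proof}

\subsection{Wulff shapes with corners}

The computations in \cite{HM} indicate that $c+\partial_\zeta^2c$ changes sign for the Nagumo LDE as the parameters vary, which creates corners. We give a simple construction that shows rigorously that Theorem \ref{thm:main} covers shapes with corners.

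Let $f$ be any nonlinearity from Proposition \ref{prp:fine}. Write $Y=u_{x+(0,1)}-u_{x-(0,1)}$ and $B(Y)=|Y|^2/(1+|Y|^2)$, and set
\[
f_\iota=\big(1-M\iota^2B(Y/\iota)\big)f .
\]
For fixed $M$, we have $f_\iota\to f$ in $C^1$ as $\iota\to0$, with bounded $C^2$-norms. The waves persist by the implicit function theorem, with speeds $\tilde c$. The spectral conditions persist because \eqref{eq:sym} reduces them to a compact set. The threshold $\eps_*$ is hence uniform in $\iota$. The Wulff shapes converge to one with a $C^1$ boundary, so their exterior angles tend to zero and the theorem applies for small $\iota$.

The horizontal wave has $Y=0$, so $\tilde c=c$ at $\zeta=0$. At $\zeta=\pm s\iota$ the wave changes by $O(\iota^2)$. Pairing its equation with $\psi_0$ gives
\[
\tilde c-c=-M\iota^2\big(m_s+o(1)\big),\qquad m_s=c\int B(2s\Phi')\,\psi_0\cdot\Phi'\,d\xi,
\]
where $m_s$ is computed at $\zeta=0$. Since $m_s\to c$ as $s\to\infty$, we can fix $s$ with $m_s>0$. For large $M$ and small $\iota$ we then have
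\[
\tilde c(s\iota)+\tilde c(-s\iota)-2\cos(s\iota)\,\tilde c(0)=\iota^2\big(s^2(c+\partial_\zeta^2c)-2Mm_s+o(1)\big)<0 .
\]
The line $x_1=\tilde c(0)$ therefore misses the Wulff shape, which has a corner by Lemma \ref{lem:convex}(i) below.

\section{Problem setup}\label{sec:setup}

In this section we reduce Theorem \ref{thm:main} to a statement about interfaces that are graphs with a small slope. From now on we assume (H). The letter $C$ denotes constants that only depend on the system and are uniform in $n$. The parameter $\eps$ is always sufficiently small, and $\jb y=(1+|y|^2)^{1/2}$.

Given $n$, we write $y_x=x\cdot n^\perp$. The graph of a function $\gamma$ is the curve $y\mapsto\gamma(y)n+yn^\perp$. We say that a state $u$ is \emph{$\eps$-flat in the direction $n$, with interface $\gamma$}, if
\begin{equation}
\mathrm{Lip}\,\gamma\le\eps,\qquad\sup_{x\in\Z^2}\big|u_x-\Phi\big(x\cdot n-\gamma(y_x)\big)\big|\le\eps .
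\end{equation}
We also introduce the planar states $\Phi^\theta_x=\Phi(x\cdot n-\theta)$.

\begin{lem}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(i)] If $u(0)$ is $\eps$-flat with interface $\gamma$, then $u(t)$ is $Ce^{Ct}\eps$-flat with interface $\gamma+ct$.
\item[(ii)] If $u$ is $\eps$-flat in the direction $n$ and $|n'-n|\le\eps$, then $u$ is $C\eps$-flat in the direction $n'$, with an interface that has the same graph. In addition, $|u_x-\Phi_{n'}(d(x))|\le C\eps$, where $d$ is the signed distance to this graph.
\item[(iii)] Let $x_0\in\R^2$ and $\theta=x_0\cdot n$. If $|\Phi^\theta_x-\Phi^{\theta'}_x|\le\eps\jb{x-x_0}$ for $|x-x_0|\le1/\eps$, then $|\theta-\theta'|\le C\eps$.
\item[(iv)] If two solutions $u$ and $\tilde u$ initially agree on the ball of radius $r$ around $x$, then $|u_x(t)-\tilde u_x(t)|\le e^{Ct-r}\norm{u(0)-\tilde u(0)}_{\ell^\infty}$.
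\item[(v)] The equilibria $u_\pm$ are locally exponentially stable in $\ell^\infty$.
\end{itemize}
\end{lem}
\begin{proof}
The function $\Phi(x\cdot n-\gamma(y_x)-ct)$ solves \eqref{eq:lde} up to $O(\eps)$, so Gronwall's inequality gives (i). The same inequality with the weight $e^{-|x'-x|}$ gives (iv). For (ii), note that the signed distances to the graph along $n$, along $n'$ and in the Euclidean sense agree up to factors $1+O(\eps)$. It remains to use that $\xi\Phi'(\xi)$ is bounded and that $n\mapsto\Phi_n$ is Lipschitz. Item (v) follows from (HS1) and Wiener's lemma.

Turning to (iii), an identity $\Phi^\theta=\Phi^{\theta'}$ with $\theta'\in[-\infty,\infty]\setminus\{\theta\}$ would persist under the flow. Since $c\ne0$, this would make $\Phi$ periodic or constant. Similarly, $\partial_\theta\Phi^\theta$ cannot vanish on all of $\Z^2$, since $\Phi^\theta$ is not an equilibrium. After a lattice translation, $(n,x_0)$ lies in a compact set. The first observation then shows that $|\theta-\theta'|\to0$ uniformly as $\eps\to0$. The second provides a site with $|x-x_0|\le C$ and $|\Phi'(x\cdot n-\theta)|\ge1/C$, which gives the linear bound.
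\end{proof}

The planar wave whose interface has slope $p$ has normal $n_p$ and moves along $n$ with speed $H(p)$, where
\begin{equation}
n_p=\frac{n-pn^\perp}{\sqrt{1+p^2}},\qquad H(p)=\sqrt{1+p^2}\;c_{n_p}.
\end{equation}
This is the directional dispersion of \cite{HM}. The formal law of motion for the interface is
\begin{equation}\label{eq:hj}
\bar\gamma_t=H(\bar\gamma_y).
\end{equation}
We measure the failure of a function $\gamma$ to be concave by its \emph{defect}
\begin{equation}
\df(\gamma)=\sup\big[\min\{x_1\cdot\nu,\,x_3\cdot\nu\}-x_2\cdot\nu\big].
\end{equation}
The supremum is taken over points $x_1,x_2,x_3$ that lie in this order on the graph, and over unit vectors $\nu$ with $\nu\cdot n>0$. We call the bracketed quantity the depth of the triple. By moving $x_1$ and $x_3$ towards $x_2$, we can restrict attention to \emph{reduced} triples, for which $x_1\cdot\nu=x_3\cdot\nu$ and the graph between these points lies below their chord. For such triples $\nu=n_p$ with $|p|\le\mathrm{Lip}\,\gamma$.

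Our main technical result concerns flat states. Notice that the slope bound in (iv) does not depend on $\eta$.

\begin{prop}[see \S\ref{sec:flat}]\label{prp:flat}
There exist $\eta_0>0$ and $K>0$ so that the following holds for every $n$. Suppose that $u(0)$ is $\eta$-flat with interface $\gamma_0$, where $\eta\le\eta_0$. Then there is a $C^1$ function $\gamma(y,t)$ with the following properties for all $t\ge0$.
\begin{itemize}
\item[(i)] The state $u(t)$ is $K\eta$-flat with interface $\gamma(\cdot,t)$.
\item[(ii)] We have $|\gamma-\bar\gamma|\le K(2+t)^{2/3}\log(2+t)$, where $\bar\gamma$ is the viscosity solution to \eqref{eq:hj} with initial value $\gamma_0$.
\item[(iii)] We have $\df(\gamma(\cdot,t))\le\df(\gamma_0)+K\log(2+t)$.
\item[(iv)] Let $0<L\le\eta$ and let $E$ be sufficiently large, depending only on $L$. If
\[
|\gamma_0(y)-\gamma_0(y')|\le L|y-y'|+E\qquad\hbox{for all }y,y',
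\]
then $u(t)$ is $KL$-flat with interface $\gamma(\cdot,t)$ for $t\ge E^8$.
\end{itemize}
\end{prop}

We now describe the macroscopic motion of the droplet. Writing $h_\Omega$ for the support function of $\Omega$, we set
\begin{equation}
\Omega_t=\{x:\ x\cdot n\le Rh_\Omega(n)+tc_n\hbox{ for all }n\}=\{\cT\le t\},\qquad\cT(x)=\max_{n}\frac{x\cdot n-Rh_\Omega(n)}{c_n}.
\end{equation}
The rescaled sets $\Omega_t/(R+t)$ only depend on $t/(R+t)$. They extend to a continuous family on $[0,1]$ that connects $\Omega$ to $\cW$. We call $n$ a \emph{contact direction} for one of these sets if its defining inequality is attained. Every boundary point has a contact direction among its normals.

\begin{lem}\label{lem:convex}
The following statements hold.
\begin{itemize}
\item[(i)] Any open arc of non-contact directions for $\cW$ consists of normals at a single point of $\partial\cW$.
\item[(ii)] The sets $\Omega_t$ and $\cW$ are strictly convex and their exterior angles are at most $\alpha_\cW$.
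\end{itemize}
\end{lem}
\begin{proof}
If two directions in the arc were normals at different points, then a boundary point between them would have no contact normal. This proves (i).

If the boundary of one of the sets contained a segment, then its normal $n$ would be a contact direction. The support function would be touched from above at $n$ by a $C^1$ function. It would hence be differentiable at $n$, which rules out the segment.

Finally, let $n$ lie in the interior of the arc of normals at a corner $x$ of $\Omega_t$. If $n$ were a contact direction for $\cW$, then the subset $R\Omega+t\cW$ of $\Omega_t$ would attain the value $Rh_\Omega(n)+tc_n$ in the direction $n$, and would hence contain $x$. This is impossible, since this subset has a $C^1$ boundary. The bound on the angles now follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $s=R+t$ and $\eta=K_1\eps$, with $K_1\ge13$ to be chosen. The constants $C$ do not depend on $K_1$, $\eps$ or $\Omega$, and $o(\cdot)$ refers to $R\to\infty$, uniformly in $t$.

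By Lemma \ref{lem:convex} and compactness, there is $\varrho>0$ with the following property for $l=\varrho s$. If $z\in\partial\Omega_t$ and $z'\in\partial\Omega_{t'}$ satisfy $|z-z'|+|t-t'|\le10l$, then all normals at these two points differ by angles less than $\eps$. We pick $\tau>0$ small compared to $\varrho$, in such a way that $\partial\Omega_{t'}$ lies within $l/100$ of $\partial\Omega_t$ for $|t'-t|\le2\tau s$.

A \emph{chart} consists of a point $z\in\partial\Omega_t$ and an outer normal $n$ at $z$. In a chart we place the origin at $z$ and write $B_r$ for the square $|x\cdot n|,|x\cdot n^\perp|\le r$. For $t'\ge0$ with $|t'-t|\le2\tau s$, the set $\partial\Omega_{t'}\cap B_l$ is the graph of
\[
\kappa(y,t')=\min_{|p|\le2\eps}\big[py+t'H(p)+Rh_\Omega(n-pn^\perp)-z\cdot(n-pn^\perp)\big].
\]
The last two terms are convex in $p$. This is therefore Hopf's formula for a concave Lipschitz initial condition, and $\kappa$ is a viscosity solution to \eqref{eq:hj} for $t'>0$ \cite{BE}.

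We call a time $t$ \emph{good} if there is a $C^1$ Jordan curve $\Gamma$ with the following properties.
\begin{itemize}
\item[(G1)] We have $|\cT-t|\le\Delta(t):=s^{3/4}-R^{3/4}$ on $\Gamma$.
\item[(G2)] In each chart, $\Gamma\cap B_l$ is the graph of an $\eta$-Lipschitz function $\gamma$ on $[-l,l]$, and $|u_x(t)-\Phi_n(x\cdot n-\gamma(y_x))|\le\eta$ on $B_l$.
\item[(G3)] Each of these functions satisfies $\df(\gamma)\le s^{1/9}$.
\item[(G4)] At distance at least $l/16$ from $\partial\Omega_t$, the state $u(t)$ is within $\eta$ of $u_-$ inside $\Omega_t$ and of $u_+$ outside.
\end{itemize}
By Lemma \ref{lem:basic}(ii), the time $t=0$ is good with $\Gamma=R\,\partial\Omega$ if $K_1$ and $R$ are large. We show that if $t$ is good, then so is every $t'\in[t+\tau s/2,t+\tau s]$.

\smallskip\noindent\emph{Step 1: extension.} Fix a chart. By (G1) we have $-2\eps|y|-o(l)\le\gamma(y)\le o(l)$. The tent function $\vartheta(y)=12\eps(l/2-|y|)$ hence lies above $\gamma$ for $|y|\le l/3$ and below $\gamma$ for $2l/3\le|y|\le l$. Put $\gamma_0=\min\{\gamma,\vartheta\}$ on $[-l,l]$ and $\gamma_0=\vartheta$ elsewhere. Let $\tilde u(t)$ be equal to $u(t)$ on $B_{l/3}$ and to $\Phi_n(x\cdot n-\gamma_0(y_x))$ elsewhere. This state is $\eta$-flat with interface $\gamma_0$.

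We claim that $\df(\gamma_0)\le s^{1/9}$. The tent is concave and lies above $\gamma_0$, so the middle point of a triple with positive depth is not on the tent. For the same reason, outer points with $|y|>l$ can be moved to $|y|=l$ without decreasing the depth. Raising the outer points to the graph of $\gamma$ proves the claim.

Set $L=13\eps$. The function $\gamma_0(y)-Ly$ tends to $+\infty$ as $y\to-\infty$. Any increase of this function between two points can hence be completed to a triple by adding a point on the left. Arguing in the same way for $\gamma_0(y)+Ly$, we find
\[
|\gamma_0(y)-\gamma_0(y')|\le L|y-y'|+2s^{1/9}.
\]

\smallskip\noindent\emph{Step 2: evolution.} We apply Proposition \ref{prp:flat} to $\tilde u$, with $E=2s^{1/9}$. Since $E^8\le\tau s/2$, the state $\tilde u(t')$ is $C\eps$-flat with an interface $\gamma_1$ that satisfies
\begin{equation}\label{eq:newdefect}
\df(\gamma_1)\le s^{1/9}+C\log s .
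\end{equation}
Lemma \ref{lem:basic}(iv) gives $u(t')-\tilde u(t')=o(1)$ on $B_{l/4}$.

For $|y|\le l/3$, the function $\gamma_0$ lies between $\kappa(y,t\pm\Delta(t))$, where we note that $\Delta(t)\le t$. The comparison principle for \eqref{eq:hj} in cones of dependence \cite{CL83} places the viscosity solution at time $t'$ between $\kappa(y,t'\pm\Delta(t))$ for $|y|\le l/4$. On this part of the graph of $\gamma_1$ we hence have
\begin{equation}\label{eq:newpos}
|\cT-t'|\le\Delta(t)+Cs^{2/3}\log s\le\Delta(t')-C,
\end{equation}
because $\Delta(t')-\Delta(t)\ge\tau s^{3/4}/4$.

\smallskip\noindent\emph{Step 3: gluing.} Choose charts around $\partial\Omega_t$ whose consecutive centres are between $l/20$ and $l/10$ apart. Each one yields an arc in its square $B_{l/4}$. By items (ii) and (iii) of Lemma \ref{lem:basic}, two such arcs are within $C\eps$ of each other at points that lie at depth $l/100$ inside both squares. We interpolate smoothly between consecutive arcs, over a length $l/100$ halfway between the centres. This gives a $C^1$ Jordan curve $\Gamma'$ that satisfies (G1) at time $t'$. In each chart at time $t'$ it is a graph with slope at most $C\eps$.

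Every site within $l/8$ of $\partial\Omega_t$ lies in one of the squares $B_{l/5}$. At such sites, Lemma \ref{lem:basic}(ii) gives the bounds in (G2) and (G4) with $C\eps$ in place of $\eta$. At all other sites, (G4) at time $t$ and items (iv) and (v) of Lemma \ref{lem:basic} give $u_x(t')=u_\pm+o(1)$. We now fix $K_1$ larger than these constants $C$, and then $\eps_*$ so that $K_1\eps_*$ is sufficiently small. This yields (G2) and (G4).

\smallskip\noindent\emph{Step 4: the defect.} Consider a reduced triple on $\Gamma'$ in a chart at time $t'$. By strict convexity and compactness, the midpoint of any chord of $\Omega_{t'}$ with length at least $l/200$ has distance at least $\varrho_1s$ to the boundary, for some $\varrho_1>0$. The curve $\Gamma'$ stays within $o(s)$ of $\partial\Omega_{t'}$, but passes below the chord from $x_1$ to $x_3$. This forces $|x_1-x_3|\le l/100$. The triple hence lies within distance one of a single arc from Step 2. By \eqref{eq:newdefect}, its depth is at most $s^{1/9}+C\log s\le(R+t')^{1/9}$. This is (G3).

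\smallskip\noindent\emph{Step 5: conclusion.} By induction, all large times are good, and every $t'\ge0$ lies in $[t,t+\tau s]$ for some good $t$. If $t'<t+\tau s/2$, then Steps 1--3 still produce a curve, with $C\eta$ in place of $C\eps$, if we use item (i) of Proposition \ref{prp:flat} instead of (iv). Lemma \ref{lem:basic}(ii) now gives $\norm{u(t)-U[\Gamma_t]}_{\ell^\infty}\le C\eta$ for all $t$. Since $\cT$ differs from the gauge function of $\cW$ by $O(R)$, item (i) follows from (G1). Item (ii) follows by applying Lemma \ref{lem:basic}(iv)--(v) on the interval $[t-\sqrt t,t]$.

For (iii), pick $\eps'\in(\alpha(z),\eps]$. At large times, use the chart whose normal is $n$. By strict convexity its centre is $tz+o(t)$. For this particular chart, the choices above can be made with $\eps'$ in place of $\eps$, after decreasing $\varrho$ and $\tau$. Steps 1 and 2, with the same $\eta$, show that $u(t')$ agrees up to $o(1)$ with a $C\eps'$-flat state in a ball around $t'z$ whose radius is proportional to $t'$. Its interface contains a point $x_{t'}$ with $|x_{t'}-t'z|\le C(t')^{3/4}$. It remains to let $\eps'$ decrease to $\alpha(z)$ sufficiently slowly as $t'\to\infty$.
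\end{proof}

\section{Preliminaries}\label{sec:prlm}

In this section we study the linearization
\begin{equation}\label{eq:lin}
\dot v_x=\sum_{r\in\mathcal S}A_r(x\cdot n-\theta-ct)\,v_{x+r}
\end{equation}
around the wave $\Phi^{\theta+ct}$, with solution operator $S_\theta(t)$. The relation between $S_\theta$ and $\cL_z$ in rational directions is well known \cite{BHR,HHV1}. We need a version that is uniform over all directions.

Fix a small $\omega_0>0$ and a smooth even function $0\le\chi\le1$ that equals one on $[-\omega_0,\omega_0]$ and vanishes outside $[-2\omega_0,2\omega_0]$. We measure the phase of a perturbation by the real-valued function
\begin{equation}
[Q_\theta v](y)=\sum_{x\in\Z^2}\Psi(x\cdot n-\theta,\,y-y_x)\cdot v_x,\qquad\Psi(\xi,y)=\frac1{2\pi}\int\chi(\omega)e^{i\omega y}\psi_{i\omega}(\xi)\,d\omega .
\end{equation}
For $j\le2$ and all $j'$ and $k$, Lemma \ref{lem:branch} gives $|\partial_\xi^j\partial_y^{j'}\Psi|\le C_{j',k}e^{-\mu|\xi|}\jb y^{-k}$. We define a real Schwartz function $\beta$ and an operator $\Lambda$ by
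\begin{equation}\label{eq:Lambda}
\hat\beta(\omega)=-\chi(\omega/2)\,\frac{\lambda_{i\omega}-ib\omega+a\omega^2}{\omega^2},\qquad\Lambda q=bq_y+\partial_y\big(aq_y+\beta*q_y\big).
\end{equation}
The symbol of $\Lambda$ equals $\lambda_{i\omega}$ on the support of $\chi$. We take $\omega_0$ so small that $|\hat\beta|\le a/2$. Finally, we introduce the operator $S^c_\theta(t)$ with entries
\begin{equation}\label{eq:Sc}
[S^c_\theta(t)]_{xx'}=\frac1{2\pi}\int\chi(\omega)^2e^{\lambda_{i\omega}t+i\omega(y_x-y_{x'})}\phi_{i\omega}(x\cdot n-\theta-ct)\,\psi_{i\omega}(x'\cdot n-\theta)^T\,d\omega .
\end{equation}

\begin{prop}\label{prp:lin}
There is $\nu>0$ so that the following statements hold for all $\theta\in\R$, $t>0$ and $k\ge0$.
\begin{itemize}
\item[(i)] We have $\norm{e^{t\Lambda}q}_\infty+t^{1/2}\norm{\partial_ye^{t\Lambda}q}_\infty\le C\norm q_\infty$.
\item[(ii)] If $v(t)\in\ell^\infty$ solves \eqref{eq:lin} with an additional forcing term $h(t)\in\ell^\infty$, then $q=Q_{\theta+ct}v$ satisfies $q_t=\Lambda q+Q_{\theta+ct}h$.
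\item[(iii)] We have $Q_\theta[\partial_\theta\Phi^\theta]\equiv-1$.
\item[(iv)] We have $|[S_\theta(t)-S^c_\theta(t)]_{xx'}|\le C_ke^{-\nu t}\jb{x-x'}^{-k}$, together with
\[
|[S^c_\theta(t)v]_x|\le C_{k,t}\int\jb{y_x-y}^{-k}\,|Q_\theta v(y)|\,dy .
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:branch}]
By (HS1) the limits of $\cL_0$ at $\pm\infty$ are hyperbolic, so $\cL_0$ is Fredholm \cite[Thm.~A]{MP}. By (HS2) its index is zero and $\lambda=0$ is isolated in its spectrum. By (HS3) this eigenvalue is simple. Analytic perturbation theory provides the branch. It is uniform in $n$, because $\cL_z:H^1\to L^2$ is norm-continuous in $n$.

Conjugation with $\cosh(\mu\xi)$ changes $\cL_z$ by a bounded operator of size $O(\mu)$. The conjugated operator hence also has an eigenvalue near zero. Its eigenfunction yields an eigenfunction of $\cL_z$, which must be a multiple of $\phi_z$. This shows that $\cosh(\mu\xi)\phi_z$ is bounded in $H^1$, and the same argument applies to $\psi_z$. The bounds on the derivatives follow from the eigenvalue equations.
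\end{proof}

For $m\in2\pi\Z^2$, write $\omega_m=\omega-m\cdot n^\perp$. If $|\omega_m|\le2\omega_0$, then \eqref{eq:sym} shows that $\cL_{i\omega}$ has the simple eigenvalue $\lambda_{i\omega_m}+ic\,m\cdot n$, with spectral projection
\[
P_mp=e^{i(m\cdot n)\xi}\phi_{i\omega_m}\,\jb{e^{-i(m\cdot n)\xi}\psi_{i\omega_m},p}.
\]

\begin{lem}\label{lem:semigroup}
There is $\nu>0$ so that, for all $\omega\in\R$ and $t\ge0$,
\[
\Big\Vert e^{t\cL_{i\omega}}\Big(I-\sum_m\chi(\omega_m)^2P_m\Big)\Big\Vert_{L^2\to L^2}\le Ce^{-\nu t}.
\]
\end{lem}
\begin{proof}
The relevant vectors $m$ lie in a thin strip parallel to $n$, so the numbers $m\cdot n$ are at least $\pi$ apart. Two integrations by parts show that the Gram matrices of the families $e^{i(m\cdot n)\xi}\phi_{i\omega_m}$ and $e^{-i(m\cdot n)\xi}\psi_{i\omega_m}$ have entries $O(\jb{(m-m')\cdot n}^{-2})$. Schur's test then gives $\norm{\sum_ms_mP_m}\le C\sup_m|s_m|$.

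In particular, $P=\sum_{|\omega_m|\le\omega_0}P_m$ is a uniformly bounded projection that commutes with the semigroup. The terms with $|\omega_m|>\omega_0$ contribute at most $Ce^{-a\omega_0^2t/2}$, so it suffices to prove decay on the kernel of $P$. By the Gearhart--Pr\"uss theorem \cite{Pr}, a semigroup on a Hilbert space decays exponentially if its resolvent is bounded on $\re\lambda>0$. Since $\norm{e^{t\cL_{i\omega}}}\le e^{Ct}$, we can apply this to direct sums. A uniform resolvent bound hence gives uniform decay.

The resolvent is bounded for large $\re\lambda$. By \eqref{eq:sym}, the remaining pairs $(\omega,\lambda)$ reduce to a compact set. Condition (HS2) thus gives a uniform bound outside small neighbourhoods of the exceptional points. In the neighbourhood that belongs to $m$, the resolvent is bounded on the kernel of $P_m$, which contains the kernel of $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:lin}]
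After removing the drift and rescaling, $e^{t\Lambda}$ has the symbol $\exp(-\omega^2(a+\hat\beta(\omega/\sqrt t)))$. This function and its product with $\omega$ are bounded in $H^1$, uniformly in $t$. The corresponding kernels are hence bounded in $L^1$, which gives (i). Item (ii) follows by shifting the summation index and using $\cL_{i\omega}^T\psi_{i\omega}=\lambda_{i\omega}\psi_{i\omega}$.

Applying (ii) to $v_x=\Phi'(x\cdot n-ct)$ gives a bounded solution to $q_t=\Lambda q$ that is defined for all $t\in\R$. By (i) it is constant. It is also a $\Z^2$-periodic function of $ctn+yn^\perp$, with mean $\iint\Psi\cdot\Phi'\,d\xi\,dy=\jb{\psi_0,\Phi'}=1$. This proves (iii).

The second bound in (iv) follows by splitting $\chi^2=\chi\cdot\chi$ in \eqref{eq:Sc}. For the first, we pose \eqref{eq:lin} with $\theta=0$ for all $x\in\R^2$. This is a decoupled family of lattice problems, in which the coset $x_0+\Z^2$ corresponds to $\theta=-x_0\cdot n$. Use the coordinates $\xi=x\cdot n-ct$ and $y=x\cdot n^\perp$ and take the Fourier transform in $y$. The solution operator then becomes $e^{t\cL_{i\omega}}$.

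Let $S^c$ act on each coset. For a test function $v$, Poisson summation gives
\[
\sum_{x'\in x+\Z^2}e^{-i\omega'y_{x'}}\psi_{i\omega'}(x'\cdot n)\cdot v(x')=\sum_{m\in2\pi\Z^2}e^{im\cdot x}\big\langle e^{-i(m\cdot n)\xi}\psi_{i\omega'},\,\hat v(\cdot,\omega'+m\cdot n^\perp)\big\rangle .
\]
We insert this into \eqref{eq:Sc} and use $m\cdot x=(m\cdot n)(\xi+ct)+(m\cdot n^\perp)y$. This shows that $S^c(t)$ becomes $e^{t\cL_{i\omega}}\sum_m\chi(\omega_m)^2P_m$. By Lemma \ref{lem:semigroup}, the norm of $S-S^c$ on $L^2(\R^2)$ is at most $Ce^{-\nu t}$. The same bound therefore holds in $\ell^2$ on almost every coset. The matrix entries are continuous in $\theta$, so $|[S_\theta-S_\theta^c]_{xx'}|\le Ce^{-\nu t}$ for every $\theta$.

Integration by parts in \eqref{eq:Sc} gives $|[S^c_\theta]_{xx'}|\le C_k\jb t^{2k}\jb{x-x'}^{-k}$. The entries of $S_\theta$ are hence bounded, and they are at most $e^{Ct-|x-x'|}$ by Gronwall's inequality. They thus obey the same polynomial bound. Taking the geometric mean of the two bounds for $S_\theta-S^c_\theta$ and decreasing $\nu$ completes the proof.
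\end{proof}

\section{The phase equation}\label{sec:phase}

In this section we select a canonical interface for each flat state and derive its equation of motion. The essential point is that the error is purely quadratic. For a state $u$ we introduce the $C^2$ function
\begin{equation}
F(\theta,y)=Q_\theta[u-\Phi^\theta](y).
\end{equation}
By Proposition \ref{prp:lin}(iii) it satisfies
\begin{equation}\label{eq:Ftheta}
F_\theta=1+(\partial_\theta Q_\theta)[u-\Phi^\theta].
\end{equation}
Suppose that $u$ is $\eps$-flat with interface $\gamma_0$. Then $|u_x-\Phi_x^\theta|\le C(\eps\jb{y_x-y}+|\theta-\gamma_0(y)|)$, so that
\[
F(\gamma_0(y),y)=O(\eps),\qquad F_\theta=1+O(\eps+|\theta-\gamma_0(y)|).
\]
The equation $F(\theta,y)=0$ hence has a unique solution $\theta=\gamma(y)$ within a fixed small distance of $\gamma_0(y)$, and $|\gamma-\gamma_0|\le C\eps$. We call $\gamma$ the \emph{phase} of $u$. By Lemma \ref{lem:basic}(iii) it does not depend on $\gamma_0$ or $\eps$. Implicit differentiation gives $|\gamma_y|+|\gamma_{yy}|\le C\eps$, so $u$ is $C\eps$-flat with interface $\gamma$. Along a flat solution, the phase is $C^1$ in $(y,t)$.

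Writing $\varpi(y)=\jb y^{-3}$ and $v_x=u_x-\Phi(x\cdot n-\gamma(y_x))$, we measure the local distance to the planar states by
\begin{equation}
V(y)=\sup_x\varpi(y_x-y)|v_x|,\qquad J=\varpi*|\gamma_y|,\qquad\cD=V+J .
\end{equation}
These quantities are $O(\eps)$. Each of them changes by at most a factor $C\jb{y-y'}^3$ between $y$ and $y'$.

\begin{prop}\label{prp:phase}
There is $T>0$ so that the following holds. If $u(t)$ is $\eps$-flat for $t_0\le t\le t_1$, then on this interval
\begin{equation}\label{eq:phase}
|\gamma_t-c-\Lambda\gamma|\le C\cD^2,
\end{equation}
and in particular $|\gamma_t-c|\le C\eps$. In addition,
\begin{equation}\label{eq:slave}
\cD(y,t)\le C\eps\,2^{-(t-t_0)/T}+C\sum_{0\le j\le(t-t_0)/T}2^{-j}J(y,t-jT).
\end{equation}
\end{prop}

Both bounds are obtained by comparing $u$ with the planar state that fits best at a given point.

\begin{lem}\label{lem:freeze}
Let $u$ be $\eps$-flat and fix $y_0$. Write $\theta=\gamma(y_0)$, $w=u-\Phi^\theta$, $q=Q_\theta w$ and $\cD=\cD(y_0)$. Then
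\begin{align}
|\gamma(y)-\theta|&\le J(y_0)\jb{y-y_0}^3,&|w_x|&\le C\cD\jb{y_x-y_0}^3,\label{eq:fr1}\\
|q(y)+\gamma(y)-\theta|&\le C\cD^2\jb{y-y_0}^6,&|\Lambda q(y_0)+\Lambda\gamma(y_0)|&\le C\cD^2.\label{eq:fr2}
\end{align}
\end{lem}
\begin{proof}
The bounds \eqref{eq:fr1} follow from the definitions. For $\theta'$ between $\theta$ and $\gamma(y)$, they combine with \eqref{eq:Ftheta} to give $|F_\theta(\theta',y)-1|\le C\cD\jb{y-y_0}^3$. The first bound in \eqref{eq:fr2} follows, because $q(y)=F(\theta,y)-F(\gamma(y),y)$.

At the point $(\theta,y_0)$, the quantities $F_\theta-1$, $F_y$, $F_{yy}$ and $F_{\theta y}$ are $O(\cD)$, while $F_{\theta\theta}=O(1)$. Implicit differentiation hence gives $\gamma_y=-q_y+O(\cD^2)$ and $\gamma_{yy}=-q_{yy}+O(\cD^2)$ at $y_0$. Since $\Lambda q=bq_y+aq_{yy}+\beta''*q$ and $\int\beta''=0$, the last bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:phase}]
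Fix $(y_0,t)$ and write $\theta=\gamma(y_0,t)$ and $\cD=\cD(y_0,t)$. The function $w(s)=u(t+s)-\Phi^{\theta+cs}$ solves \eqref{eq:lin} with a forcing term that satisfies $|h_x|\le C\max_r|w_{x+r}|^2$. Put $q=Q_{\theta+cs}w$. At $(y,s)=(y_0,0)$, Proposition \ref{prp:lin}(ii) and Lemma \ref{lem:freeze} give
\[
q_s=\Lambda q+O(\cD^2)=-\Lambda\gamma+O(\cD^2),\qquad q_s=O(\cD).
\]
On the other hand, differentiating the equation that defines $\gamma$ gives $q_s=(c-\gamma_t)F_\theta$. Since $F_\theta=1+O(\cD)$, we obtain \eqref{eq:phase}.

For $0\le s\le T$, Gronwall's inequality gives $|w_x(s)|\le C_T\cD\jb{y_x-y_0}^3$. It follows that $w_x(T)$ differs from $[S_\theta(T)w(0)]_x$ by at most $C_T\cD^2\jb{y_x-y_0}^6$. Proposition \ref{prp:lin}(iv) and Lemma \ref{lem:freeze} now yield
\[
|w_x(T)|\le B\jb{y_x-y_0}^6,\qquad B=Ce^{-\nu T}\cD+C_T\big(J(y_0,t)+\cD^2\big).
\]
At time $t+T$ we therefore have $|F(\theta+cT,y_0)|\le CB$. We already know that $\gamma(y_0,t+T)$ is within $CT\eps$ of $\theta+cT$, and $F_\theta\ge\frac12$ on this range. This distance is hence at most $CB$.

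Taking $y_0=y_x$, we conclude that
\[
|v_x(t+T)|\le(Ce^{-\nu T}+C_T\eps)V(y_x,t)+C_TJ(y_x,t).
\]
We multiply by $\varpi(y_x-y)$ and take the supremum over $x$. Choosing first $T$ large and then $\eps$ small, we arrive at
\[
V(y,t+T)\le\tfrac12V(y,t)+CJ(y,t).
\]
Iteration gives \eqref{eq:slave}.
\end{proof}

\section{An approximate maximum principle}\label{sec:mp}

In this section we compare the phase of a flat solution with the nearby planar waves. The height of the interface above the planar wave with slope $p$ is
\begin{equation}
W_p(y,t)=\gamma(y,t)-py-H(p)t .
\end{equation}
Up to logarithmic errors, this function behaves like a solution to a linear parabolic equation.

\begin{prop}\label{prp:mp}
There is $K>0$ so that the following holds. Suppose that $u(t)$ is $\eps$-flat for $t_0\le t\le t_1$ and let $|p|\le2\eps$. Write $\tau=t_1-t_0$ and $M=K\eps\log(2+\tau)$. Then $W_p$ has the properties below, and so does $-W_p$.
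\begin{itemize}
\item[(i)] Every point $(y,t_1)$ is connected to the line $t=t_0$ by a path in $\R\times[t_0,t_1]$ along which $W_p\ge W_p(y,t_1)-M$.
\item[(ii)] We have $W_p(y,t_1)\le\max_{|y'-y|\le K\tau}W_p(y',t_0)+M$.
\item[(iii)] Suppose that $\tau=E^6$ with $E\ge K$, and that
\[
W_p(y,t)-W_p(y',t)\le2\eps E-\frac\eps E(y-y')\qquad\hbox{for all }y>y',\ t_0\le t\le t_1 .
\]
Then $W_p(y,t_1)-W_p(y',t_1)\le M$ for all $y>y'$.
\end{itemize}
\end{prop}

We first consider $p=0$. Fix a small constant $\delta>0$, independent of $\eps$, with $e^{\delta T}\le\frac32$. We set $W=\pm A(\gamma-ct)$, where $A=\delta/(C\eps)$ is chosen in such a way that $|W_y|,|W_t|\le\delta$. Note that $A$ is large when $\eps$ is small. For $t_0\le s\le t\le t_1$, Proposition \ref{prp:phase} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:W}
W_t=\Lambda W+\mathcal N,\qquad|\mathcal N(\cdot,t)|\le\frac CA\Big[4^{-(t-s)/T}+\sum_{0\le j\le(t-s)/T}2^{-j}\big(\varpi*|W_y|\big)^2(\cdot,t-jT)\Big].
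\end{equation}

Pick a level $h$ and a connected component $\cC$ of the set $\{W>h\}$ in the strip $\R\times[t_0,t_1]$. The function $\widetilde W=(W-h)\mathbf 1_\cC$ is Lipschitz, with $\nabla\widetilde W=\mathbf 1_\cC\nabla W$ almost everywhere. For a point $y_0$ and a speed $v_0>0$, we introduce
\begin{equation}
\sigma(y,t)=\exp\big(-[\,|y-y_0|-v_0(t_1-t)\,]_+\big),\qquad Z=\sigma e^{\widetilde W/2}.
\end{equation}
Then $Z(\cdot,t)\in H^1(\R)$. In the remainder of this section $\norm\cdot$ is the norm of $L^2(\R)$.

\begin{lem}\label{lem:energy}
There is a constant $v_0$ so that, for all $t_0\le s\le t\le t_1$,
\begin{equation}\label{eq:energy}
\norm{Z(t)}^2+a\int_s^t\norm{Z_y}^2\le C\norm{Z(s)}^2+C(2+\tau)^2 .
\end{equation}
\end{lem}
\begin{proof}
Until the last step, the constants do not depend on $v_0$. We have $|\sigma_y|\le\sigma$ and $\sigma_t=-v_0|\sigma_y|$. Write
\[
\mathcal B=\int\sigma|\sigma_y|e^{\widetilde W}dy,\qquad\mathcal E=\mathcal B+\norm\sigma^2 .
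\]
Since $Z=\sigma$ outside $\cC$, we have
\begin{equation}\label{eq:dZ}
\frac d{dt}\norm Z^2\le-2v_0\mathcal B+\int Z^2W_t\,dy+\delta\norm\sigma^2 .
\end{equation}
In addition, $ZW_y=2Z_y+r$ with $r=-2\sigma_ye^{\widetilde W/2}+\sigma W_y(1-\mathbf 1_\cC)$. This remainder satisfies $\norm r^2+|\int Zr|\le C\mathcal E$.

For any kernel $k$ and any function $G$ with $|G|\le\delta$, we have
\[
\big|Z\,(k*G)-k*(ZG)\big|(y)\le\delta\int|k(y')|\,|Z(y)-Z(y-y')|\,dy' .
\]
This gives the commutator bound
\begin{equation}\label{eq:comm}
\norm{Z\,(k*G)-k*(ZG)}\le\delta\,\norm{yk}_{L^1}\norm{Z_y}.
\end{equation}

The drift term in $\Lambda W$ contributes $b\int Z^2W_y=b\int Zr$ to \eqref{eq:dZ}. For the diffusive term we integrate by parts, apply \eqref{eq:comm} and use $\re(a+\hat\beta)\ge a/2$. For small $\delta$ this gives
\begin{align*}
\int Z^2\,\partial_y(aW_y+\beta*W_y)&\le-2\int Z_y\big[a(2Z_y+r)+\beta*(2Z_y+r)\big]+C\delta\norm{Z_y}^2\\
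&\le-\tfrac32a\norm{Z_y}^2+C\mathcal E .
\end{align*}

Turning to $\mathcal N$, we note that $\sigma$ decreases in time, so $Z(y,t'')^2\le e^{\delta(t''-t')}Z(y,t')^2$ for $t'\le t''$. We use this to move the weight $Z^2$ to the times that appear in \eqref{eq:W}. Since $e^{\delta T}\le\frac32$, the resulting sums converge. Applying \eqref{eq:comm} once more, we obtain
\begin{align*}
\int_s^t\!\!\int Z^2|\mathcal N|&\le\frac CA\Big[\norm{Z(s)}^2+\int_s^t\norm{Z\,(\varpi*|W_y|)}^2\Big]\\
&\le\frac CA\Big[\norm{Z(s)}^2+\int_s^t\big(\norm{Z_y}^2+\mathcal E\big)\Big].
\end{align*}
For small $\eps$ we have $C/A\le a/2$. Integrating \eqref{eq:dZ} hence yields
\[
\norm{Z(t)}^2+a\int_s^t\norm{Z_y}^2\le C\norm{Z(s)}^2+\int_s^t\big[(C-2v_0)\mathcal B+C\norm\sigma^2\big].
\]
We now take $v_0=C$ and note that $\norm\sigma^2\le1+2v_0\tau$.
\end{proof}

\begin{lem}\label{lem:cons}
Suppose that $(y_0,t_1)\in\cC$. Then $W(y_0,t_1)\le h+C\log(2+\tau)$ in each of the following cases.
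\begin{itemize}
\item[(a)] The set $\cC$ contains no point $(y,t_0)$ with $|y-y_0|\le v_0\tau$.
\item[(b)] Each time slice of $\cC$ has diameter at most $\ell$ and $W\le h+m$ on $\cC$, where $\ell,m\ge1$ and $\tau/(\ell^2m)$ exceeds a certain constant.
\end{itemize}
\end{lem}
\begin{proof}
Write $I(t)=\norm{Z(t)}^2$. Since $\widetilde W$ is Lipschitz, we have $e^{W(y_0,t_1)-h}\le CI(t_1)$. It hence suffices to show that $I(t_1)\le C(2+\tau)^2$. In case (a) we have $\widetilde W(y,t_0)\le\delta[\,|y-y_0|-v_0\tau\,]_+$. This gives $I(t_0)\le C(2+\tau)$, and \eqref{eq:energy} applies.

In case (b), Poincar\'e's inequality for $Z-\sigma$ gives $I\le C\ell^2(\norm{Z_y}^2+\norm\sigma^2)$. By \eqref{eq:energy}, we therefore have $\int_s^tI\le C\ell^2(I(s)+\tau^2)$. The same estimate also gives $I(t)\le CI(t')+C\tau^2$ for $t'\in[s,t]$. Averaging over $t'$, we find
\[
I(t)\le\frac{C\ell^2}{t-s}\big(I(s)+\tau^2\big)+C\tau^2 .
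\]
If $t-s$ is a sufficiently large multiple of $\ell^2$, then $I(t)\le e^{-1}I(s)+C\tau^2$. We iterate this $\lceil m\rceil$ times, starting from $I(t_0)\le C\tau e^m$.
\end{proof}

We also need a fact from planar topology.

\begin{lem}\label{lem:top}
Let $P$ be a path in $\R\times[t_0,t_1]$ from $(y',t_1)$ to $(z',t_0)$. Let $P_+$ be a path in this strip that is disjoint from $P$ and starts at $(y,t_1)$ with $y>y'$. Then every point of $P_+$ has a point of $P$ to its left at the same time. If $P_+$ ends at $(z,t_0)$, then $z>z'$.
\end{lem}
\begin{proof}
We may take $P$ to be simple. Extend it by two vertical rays outside the strip. The resulting curve splits the plane into a left and a right part, and $P_+$ lies in the right part.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:mp}]
By Lemma \ref{lem:basic}(ii), the solution is also $C\eps$-flat in the direction $n_p$, with the graph of $\gamma$ as its interface. Let $\gamma^p$ be its phase in that direction and write $Y=(y+p\gamma(y,t))/\sqrt{1+p^2}$ for the new transverse coordinate. Then
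\[
\Big|\gamma^p(Y,t)-c_{n_p}t-\frac{W_p(y,t)}{\sqrt{1+p^2}}\Big|\le C\eps .
\]
The map $(y,t)\mapsto(Y,t)$ is uniformly bi-Lipschitz and increasing in $y$. It hence suffices to prove the three statements for the function $W$ built from $\gamma^p$, with $C\log(2+\tau)$ in place of $M$. The hypothesis of (iii) becomes
\begin{equation}\label{eq:coarse}
W(y,t)-W(y',t)\le CE-\frac{y-y'}{CE}\qquad\hbox{for }y>y'.
\end{equation}

For (i), take $h=W(y,t_1)-2C\log(2+\tau)$. By Lemma \ref{lem:cons}(a), the component of $\{W>h\}$ that contains $(y,t_1)$ meets $t=t_0$. It is relatively open and hence path-connected. For (ii), apply the same lemma with $h$ equal to the maximum of $W(\cdot,t_0)$ over $[y-v_0\tau,y+v_0\tau]$.

For (iii), fix $y>y'$. Applying (i) to $-W$, we obtain a path $P$ from $(y',t_1)$ to $t=t_0$ along which $W\le h:=W(y',t_1)+C\log(2+\tau)$. If $W(y,t_1)>h$, let $\cC$ be the component of $\{W>h\}$ that contains $(y,t_1)$. By Lemma \ref{lem:top}, each point of $\cC$ has a point to its left where $W\le h$. In view of \eqref{eq:coarse}, this gives $W\le h+CE$ on $\cC$. It also shows that each slice of $\cC$ has diameter at most $CE^2$. Since $\tau=E^6$ is much larger than $E^5$, Lemma \ref{lem:cons}(b) completes the proof.
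\end{proof}

\section{Flat interfaces}\label{sec:flat}

Our goal here is to establish Proposition \ref{prp:flat}. We describe coarse slope bounds in terms of the \emph{excess}
\begin{equation}
\ex(p,t)=\sup_{y,y'}\big[\,|\gamma(y,t)-\gamma(y',t)|-p|y-y'|\,\big].
\end{equation}
The key step is that flatness improves after a time that is polynomial in the initial excess.

\begin{prop}\label{prp:improve}
Let $N$ be sufficiently large and let $E\ge N$. Suppose that $u(t)$ is $\eps$-flat for $t_0\le t\le t_1$ and that $\ex(L,t_0)\le\eps E$ for some $0\le L\le\eps$. If $t_1\ge t_0+2E^7$, then $u(t_1)$ is $\eps'$-flat with
\[
\eps'=C\big(L+N^{-1/2}\eps+N\eps^2\big).
\]
\end{prop}

\begin{lem}\label{lem:excess}
In the setting of Proposition \ref{prp:mp}, the following statements hold for $0\le p\le2\eps$.
\begin{itemize}
\item[(i)] We have $\ex(p,t_1)\le\ex(p,t_0)+2M$.
\item[(ii)] If $|\gamma_y|\le2\eps$, then $\df(\gamma(\cdot,t_1))\le\df(\gamma(\cdot,t_0))+2M$.
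\item[(iii)] Suppose that $\tau=E^6$ with $E$ large, that $p+\eps/E\le2\eps$ and that $\ex(p,t_0)\le\eps E$. Then $\ex(p+\eps/E,t_1)\le C\eps\log E$.
\end{itemize}
\end{lem}
\begin{proof}
The excess is the largest increase of $W_p$ or $-W_{-p}$ from left to right. Suppose that one of these functions increases by more than $2M$ between $(y',t_1)$ and $(y,t_1)$. Proposition \ref{prp:mp}(i) provides a path from the right point along which it drops by at most $M$, and a path from the left point along which it rises by at most $M$. These paths are disjoint. By Lemma \ref{lem:top} they reach $t=t_0$ in the same order, which proves (i).

For (ii), take a reduced triple at time $t_1$, with $\nu=n_{p'}$ and $|p'|\le2\eps$. Along the graph, differences of $x\cdot\nu$ are differences of $W_{p'}$ divided by $\sqrt{1+(p')^2}$. We repeat the argument above with three paths. The middle path is disjoint from the outer ones if the depth exceeds $2M$. The endpoints then form a triple at time $t_0$ whose depth is smaller by at most $2M$.

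For (iii), item (i) gives $\ex(p,t)\le2\eps E$ throughout $[t_0,t_1]$. Proposition \ref{prp:mp}(iii) therefore applies to $W_{p+\eps/E}$ and to $-W_{-p-\eps/E}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:improve}]
We may take $t_0=0$. Write $E_j=2^jN$ and $T_k=\sum_{j=0}^kE_j^6$. For $E^7\le t\le t_1$, let $k$ be the largest integer with $T_k\le t$. Then $t\le128E_k^6$, which implies $E\le E_k/2$ for large $N$. Lemma \ref{lem:excess}(i) gives
\[
\ex(L,t-T_k)\le\eps E+C\eps\log(2+t)\le\eps E_k .
\]
We now apply Lemma \ref{lem:excess}(iii) successively with $E_k,E_{k-1},\ldots,E_0$. This is possible because $C\log E_j\le E_{j-1}$ and $\sum_jE_j^{-1}\le2/N$. The result is the bound
\begin{equation}\label{eq:uniform}
\ex(L+2\eps/N,t)\le C\eps\log N,
\end{equation}
which no longer grows with $t$.

By \eqref{eq:uniform}, the function $\gamma(\cdot,t)$ differs by at most $C\eps\log N$ from the $(L+2\eps/N)$-Lipschitz function $\inf_{y'}[\gamma(y',t)+(L+2\eps/N)|y-y'|]$. We apply Duhamel's formula to \eqref{eq:phase} over a time $N^2$. Using Proposition \ref{prp:lin}(i) and $\cD\le C\eps$, we obtain
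\[
|\gamma_y(\cdot,t)|\le C\Big(L+\frac{\eps\log N}N+N\eps^2\Big)\qquad\hbox{for }E^7+N^2\le t\le t_1 .
\]
Applying \eqref{eq:slave} on $[t_1-N^2,t_1]$ gives the same bound for $\cD(\cdot,t_1)$, and hence for $\sup_x|v_x(t_1)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:flat}]
\emph{Item (i).} Let $C_1$ be the constant in Proposition \ref{prp:improve} and let $C_2\ge1$ be the factor in Lemma \ref{lem:basic}(i) for $t=1$. Fix $N$ with $C_1C_2N^{-1/2}\le\frac16$. Put $\eps=K_2\eta$, with $K_2\ge6C_1C_2$ so large that $u$ is $\eps$-flat on $[0,2N^7]$. Finally, take $\eta_0$ so small that $C_1C_2N\eps\le\frac16$.

The initial phase is within $C\eta$ of $\gamma_0$, so $\ex(\eta,0)\le C\eta\le\eps N$. Suppose that $u$ is $\eps$-flat on $[0,t_1]$ with $t_1\ge2N^7$. Proposition \ref{prp:improve}, with $L=\eta$ and $E=N$, shows that $u(t_1)$ is $\eps/(2C_2)$-flat. The solution is therefore $\eps$-flat on $[0,t_1+1]$, and by induction for all $t\ge0$. We take $\gamma$ to be its phase.

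\smallskip\noindent\emph{Item (iii).} This follows from Lemma \ref{lem:excess}(ii), after increasing $\eps$ by a constant factor to ensure that $|\gamma_y|\le2\eps$.

\smallskip\noindent\emph{Item (iv).} For large $E$, Lemma \ref{lem:excess}(i) gives $\ex(L,t)\le2E$ for all $t\le E^8$. Write $\eps_j=2^{-j}\eps$. Suppose that $u$ is $\eps_j$-flat from a time $t_j\le E^8$ onwards and that $\eps_j\ge6C_1L$. Proposition \ref{prp:improve} then shows that $u$ is $\eps_{j+1}$-flat from $t_{j+1}=t_j+2(2E/\eps_j)^7$ onwards. After $O(\log(1/L))$ steps we have $\eps_j<6C_1L$. The total time is at most $C_LE^7\le E^8$.

\smallskip\noindent\emph{Item (ii).} We double the variables, as in the error analysis of monotone schemes \cite{CL84}. Both $\gamma$ and $\bar\gamma$ are uniformly Lipschitz in $(y,t)$, so bounded times pose no problem. Fix a large time $t_*$ and put $r=t_*^{1/3}$. For $0<\varsigma\le1$ and small $\iota>0$, let $(y,t,y',s)$ maximize
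\[
\Theta=\gamma(y,t)-\bar\gamma(y',s)-\frac{|y-y'|^2+|t-s|^2}{2r^2}-\varsigma t-\iota\jb{y'}
\]
over $(\R\times[0,t_*])^2$. The Lipschitz bounds give $|y-y'|+|t-s|\le Cr^2$. Write $p=(y-y')/r^2$ and $q=(t-s)/r^2$. Since $\bar\gamma$ is $\eta$-Lipschitz in $y$, we have $|p|\le\eta+\iota\le2\eps$.

Suppose that $s>0$ and $t\ge r$. Since $\bar\gamma$ is a viscosity supersolution, we have $q\ge H(p)-C\iota$. On the other hand, maximality implies that
\[
\gamma(y'',t-r)\le\gamma(y,t)+p(y''-y)-(q+\varsigma)r+C\qquad\hbox{for }|y''-y|\le Kr .
\]
Proposition \ref{prp:mp}(ii), applied on $[t-r,t]$, then gives $(q+\varsigma-H(p))r\le C\log r$. This is a contradiction if $\varsigma=2Cr^{-1}\log r$ and $\iota$ is small.

With this choice we must have $s=0$ or $t<r$. Both times are then at most $Cr^2$, so $\max\Theta\le Cr^2$. Letting $\iota\to0$, we conclude that
\[
\gamma(\cdot,t_*)-\bar\gamma(\cdot,t_*)\le Cr^2+\varsigma t_*\le Ct_*^{2/3}\log t_* .
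\]
The lower bound follows in the same way, using $-W_p$.
\end{proof}

\end{document}
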